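# A short proof that the adjacency and degree matrices of a random graph generate $\mathbb Z^n$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A$ and $D$ be the adjacency and degree matrices of $G(n,1/2)$. Lu proved that the vectors $w(A,D)\mathbf 1$, where $w$ runs over all words, generate $\mathbb Z^n$ except with probability at most $n^{-3/20+o(1)}$. We give a short, elementary and self-contained proof. It also improves the failure probability to $\exp(-n^{3/5})$.

## 1. Introduction

Let $G$ be a graph on $[n]=\{1,\dots,n\}$ with adjacency matrix $A$. Let $\mathbf 1$ be the all-ones vector and $D=\operatorname{diag}(A\mathbf 1)$. A *word vector* of length $\ell$ is a product of $\ell\ge0$ factors, each equal to $A$ or $D$, applied to $\mathbf 1$. The integer span of all word vectors is the lattice
$$\Lambda_G=\mathbb Z\langle A,D\rangle\mathbf 1 .$$

**Theorem 1.** *If $G\sim G(n,1/2)$ and $n$ is sufficiently large, then*
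$$\Pr[\Lambda_G\ne\mathbb Z^n]\le \exp(-n^{3/5}).$$

### Previous results

O'Rourke and Touri [7] proved that the vectors $A^j\mathbf 1$ span $\mathbb Q^n$ with probability tending to one. The arithmetic of these vectors in random models is studied by Van Werde [9] and Xiang [11]. For a simple graph with $n>1$ they never generate $\mathbb Z^n$, because their rank modulo $2$ is at most $\lceil n/2\rceil$. Lu and Li [4] studied the real module generated by $A$ and $D$ together.

The main theorem of Lu [3] is Theorem 1 with the bound $n^{-3/20+o(1)}$. To our knowledge, this is the best previous bound and the only previous proof. That proof has four separate parts:

1. For large primes, it constructs coordinate vectors using separated extreme degrees (after [1]), tail estimates for degrees, and integer-surjective random matrices.
2. For $p=2$, it counts subspaces of symplectic spaces according to their radicals.
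3. For fixed odd primes, it uses a corresponding orthogonal count, Wood's estimate for codes [10], and a decomposition by depth.
4. For the remaining primes up to $n$, it uses a further counting argument.

### What is new

We replace these four parts by one estimate, Proposition 2, whose proof is the same in every characteristic.

Colour the vertices with two colours according to their degrees modulo $p$. The monochromatic edges give a matrix $B$ in the algebra generated by $A$ and $D$. Its eigenspaces are small, so it has few invariant or almost invariant subspaces. The bichromatic edges are very unlikely to respect any one of them.

The resulting bound can be summed over all primes up to $2^{n^{5/8}}$. All larger primes then follow from the case $p=2$, by bounding one odd determinant for each degree class.

Besides linear algebra, including the rational canonical form, we use only Chernoff's inequality and the bound $\max_j\Pr[\operatorname{Bin}(m,1/2)=j]\le m^{-1/2}$. No result from the references is needed.

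### Sources of ideas

Several elementary steps also occur in [3]: reducing to prime fields, interpolating projections from $D$, working with degree-graded subspaces, and bounding the size of degree classes. Testing irreducibility through one algebra element with small eigenspaces is the idea behind Parker's Meataxe [8]. Proposition 2 is a dimension-expansion statement in the spirit of [5]; see [2] for counting proofs with independent uniform matrices. Lemma 3 uses the observability argument of linear control theory, and Lemma 4(b) adapts the standard Schur-complement bound on corank. The last step of Section 4 is Odlyzko's argument [6].

### Conventions

Logarithms are to base $2$, and $n$ is large. All asymptotic estimates are uniform in the prime $p$ in the stated range. We write $N[R,T]$ for the submatrix of $N$ with rows $R$ and columns $T$, and $N[R]=N[R,R]$. Orthogonality in $\mathbb F_p^n$ refers to the form $x^{\mathsf T}y$, so $\dim U+\dim U^\perp=n$. Put
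$$Q=2^{n^{5/8}},\qquad g=\lfloor 2n^{1/3}\rfloor .$$
Since $1/3+5/8<1$, we have
$$p^{\,g+1}=2^{o(n)}\qquad\text{for }p\le Q. \tag{1}$$

## 2. The key proposition implies the theorem

Fix a prime $p$. The *colour* of a vertex is the parity of the remainder, in $\{0,\dots,p-1\}$, of its degree on division by $p$. Let $V_0,V_1$ be the colour classes, and let $P_0,P_1$ be the coordinate projections of $\mathbb F_p^n$ onto them. We use two properties of this colouring.

- Each $P_i$ is a polynomial in $D$ over $\mathbb F_p$, since every function $\mathbb F_p\to\mathbb F_p$ is a polynomial.
- Any three consecutive values of the degree give both colours, since raising the degree by one changes the colour unless the remainder is $p-1$.

A subspace $U\le\mathbb F_p^n$ is *graded* if it is invariant under $P_0$ and $P_1$. In that case $U=P_0U\oplus P_1U$, and $U^\perp$ is also graded.

**Definition.** An *obstruction modulo $p$* is a pair $(U,Z)$ of nonzero graded subspaces of $\mathbb F_p^n$ such that
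$$U\perp Z,\qquad AU\perp Z,\qquad s\log p\le t/200,$$
where $t=\min(\dim U,\dim Z)$ and $s=n-\dim U-\dim Z$.

Thus $U$ is almost invariant: both $U$ and $AU$ lie in $Z^\perp$, whose dimension is only $\dim U+s$. Since $A$ is symmetric, the definition is symmetric in $U$ and $Z$.

**Proposition 2.** *For each prime $p\le Q$, an obstruction modulo $p$ exists with probability at most $2^{-n^{2/3}/4}$.*

**Proof of Theorem 1, assuming Proposition 2.** Put $k=\lceil n^{3/5}\rceil$. Fix a set of $k$ vertices and reveal the edges inside it. The degrees of these vertices are then independent shifted $\operatorname{Bin}(n-k,1/2)$ variables. So some $k$ vertices have the same degree with probability at most
$$n\binom nk\Big(\frac2{\sqrt n}\Big)^k\le n\,(6n^{-1/10})^k .$$
By Proposition 2, some prime $p\le Q$ has an obstruction with probability at most $Q\,2^{-n^{2/3}/4}$. These two bounds sum to less than $\exp(-n^{3/5})$. Assume that neither event occurs. The rest of the proof is deterministic.

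Let $M_p$ be the image of $\Lambda_G$ in $\mathbb F_p^n$. It is invariant under $A$ and $D$. A nonzero finitely generated abelian group has a quotient of prime order, so it suffices to show that $M_p=\mathbb F_p^n$ for every prime $p$.

*Step 1: primes $p\le Q$.* The space $M_p$ is nonzero, graded and $A$-invariant. If it were proper, then $(M_p,M_p^\perp)$ would be an obstruction with $s=0$.

*Step 2: short words span modulo $2$.* Over $\mathbb F_2$ we have $P_1=D$ and $P_0=I-D$. Define graded subspaces
$$U_0=\operatorname{span}(P_0\mathbf 1,P_1\mathbf 1),\qquad U_{j+1}=U_j+P_0AU_j+P_1AU_j ,$$
and put $d_j=\dim U_j\ge1$. The space $U_j$ lies in the span of the word vectors of length at most $2j+1$.

Suppose that $d_{j+1}<n$. Then $(U_j,U_{j+1}^\perp)$ is a pair of nonzero graded subspaces satisfying both orthogonality conditions. It is not an obstruction, so
$$d_{j+1}-d_j>\tfrac1{200}\min(d_j,\;n-d_{j+1}).$$
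Whichever term attains the minimum, it follows that
$$\frac{d_{j+1}}{n-d_{j+1}}>\frac{201}{200}\cdot\frac{d_j}{n-d_j}.$$
These ratios lie between $1/n$ and $n$, so $d_j=n$ for some $j=O(\log n)$. Hence the word vectors of length at most some $L=O(\log n)$ span $\mathbb F_2^n$. As integer vectors, they have entries in $[0,n^L]$.

*Step 3: primes $p>Q$.* Let $C$ be the set of vertices of a given degree, so $|C|<k$. By Step 2, there are $|C|$ word vectors of length at most $L$ whose restrictions to $C$ form a basis of $\mathbb F_2^C$. The integer determinant of these restrictions is odd, hence nonzero. Its absolute value is at most
$$k!\,n^{Lk}=2^{O(n^{3/5}\log^2n)}\le Q<p .$$
So the same restrictions form a basis of $\mathbb F_p^C$.

Since $p>n$, distinct degrees remain distinct modulo $p$. The coordinate projection onto $C$ is therefore a polynomial in $D$ over $\mathbb F_p$, and it preserves $M_p$. Hence $\mathbb F_p^C\subseteq M_p$ for every degree class $C$, and $M_p=\mathbb F_p^n$. ∎

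## 3. The monochromatic edges leave few candidates

From now on, fix a prime $p\le Q$ and work over $\mathbb F_p$. Let
$$B=P_0AP_0+P_1AP_1$$
be the adjacency matrix of the monochromatic edges. If $U,Z$ are graded and $AU\perp Z$, then $BU\perp Z$. Indeed, for $x\in U$ and $y\in Z$,
$$y^{\mathsf T}Bx=\sum_i(P_iy)^{\mathsf T}A(P_ix)=0 .$$

Call a symmetric matrix over $\mathbb F_p$ *tame* if each of its eigenspaces over the algebraic closure $\overline{\mathbb F}_p$ has dimension at most $g$.

**Lemma 3.** *Let $B$ be a tame symmetric $n\times n$ matrix. The number of pairs $(U,Z)$ of subspaces of $\mathbb F_p^n$ with*
$$U\perp Z,\qquad BU\perp Z,\qquad \dim U=t,\qquad \dim Z=n-t-s$$
*is at most $p^{(g+1)t+2sn}$.*

**Proof.** The rational canonical form of $B$ consists of companion blocks of nonconstant polynomials $f_1\mid\dots\mid f_r$. A root of $f_1$ is an eigenvalue of every block, so $r\le g$. Take one cyclic vector for each block and pad with zero columns. This gives an $n\times g$ matrix $\Gamma$ such that the columns of $\Gamma,B\Gamma,B^2\Gamma,\dots$ span $\mathbb F_p^n$.

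Given $(U,Z)$, write any ordered basis of $U$ as the columns of an $n\times t$ matrix $X$. Extend it by the columns of an $n\times s$ matrix $Y$ to a basis of $Z^\perp$. Since $BU\subseteq Z^\perp$,
$$BX=XK+YK'$$
for a $t\times t$ matrix $K$ and an $s\times t$ matrix $K'$.

The tuple $(Y,K,K',\Gamma^{\mathsf T}X)$ determines $X$, and hence $(U,Z)$. Indeed, the difference $H$ of two possible matrices $X$ satisfies $BH=HK$ and $\Gamma^{\mathsf T}H=0$. Therefore
$$(B^j\Gamma)^{\mathsf T}H=\Gamma^{\mathsf T}B^jH=\Gamma^{\mathsf T}HK^j=0\qquad(j\ge0),$$
which forces $H=0$.

There are at most $p^{ns+t^2+st+gt}$ tuples. Each $U$ has $\prod_{i=0}^{t-1}(p^t-p^i)\ge p^{t^2-t}$ ordered bases, and these give distinct tuples. Divide, and use $st\le sn$. ∎

For distinct vertices $u,v$ and a colour $i$, let $S(u,v,i)$ be the set of vertices $x\notin\{u,v\}$ that have colour $i$ and are adjacent to exactly one of $u,v$. Call $G$ *good* if

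**(a)** $|S(u,v,i)|\ge n/10$ for all $u\ne v$ and both colours $i$, and

**(b)** $B$ is tame.

In particular, both colour classes of a good graph have at least $n/10$ vertices.

**Lemma 4.** *The graph $G$ is good except with probability at most $2^{-\Omega(n)}+2^{-n^{2/3}/3}$.*

**Proof.** (a) Fix $u,v,i$ and two further vertices $y,z$. Reveal the graph on the other $n-4$ vertices. For each such vertex $x$, membership in $S(u,v,i)$ now depends only on the four pairs $xu,xv,xy,xz$. These $n-4$ events are therefore independent.

With probability $1/2$, exactly one of $xu,xv$ is an edge. The pairs $xy,xz$ then give $\deg x$ one of three consecutive values, each with probability at least $1/4$. At least one of these values has colour $i$. So each event has probability at least $1/8$. By Chernoff's inequality and a union bound over $u,v,i$, property (a) fails with probability $2^{-\Omega(n)}$.

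(b) Suppose that $B$ is not tame. Then for some colour $i$ and some $\lambda\in\overline{\mathbb F}_p$, the symmetric matrix $N=A[V_i]-\lambda I$ has nullity $m>n^{1/3}$. Let $R\subseteq V_i$ index a basis of its column space, and put $T=V_i\setminus R$, so $|T|=m$. By symmetry, $R$ also indexes a basis of the row space. Hence $N[R]$ is invertible and
$$N[T]=N[T,R]\,N[R]^{-1}N[R,T]. \tag{2}$$
Moreover, $N$ has rank $|R|$, so $\lambda$ is an eigenvalue of $A[R\cup\{\min T\}]$.

Now fix $i$ and $T$, and reveal all vertex pairs except those inside $T$. This determines the degree of every vertex outside $T$. It therefore determines $R=V_i\setminus T$ and the matrix $A[R\cup\{\min T\}]$, leaving at most $n$ candidates for $\lambda$. For each candidate with $N[R]$ invertible, equation (2) prescribes all $\binom m2$ unrevealed pairs. Summing over $i$ and $T$, property (b) fails with probability at most
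$$\sum_{m>n^{1/3}}2\binom nm\,n\,2^{-\binom m2}\le 2^{-n^{2/3}/3}.\qquad ∎$$

## 4. The bichromatic edges destroy every candidate

**Proof of Proposition 2.** By Lemma 4, it suffices to show that
$$\Pr[G\text{ is good and has an obstruction modulo }p]\le 2^{-\Omega(n)}.$$
By symmetry, we need only consider obstructions with $t=\dim U\le\dim Z$.

The colouring depends on the edges, and we do not condition on it. For $t\ge200$ we take a union bound over all colourings. For $t<200$ we use random choices that affect the degrees of only two vertices.

### Case 1: $t\ge200$

Fix a partition $[n]=V_0\cup V_1$ with both parts of size at least $n/10$. Define $P_0$, $P_1$, $B$ and "graded" using this partition, whether or not it is the true colouring. Reveal the pairs inside each part. This determines $B$, while the entries of $A[V_0,V_1]$ remain independent fair bits. We may assume that $B$ is tame, since otherwise the partition is wrong or $G$ is not good.

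Fix $t\ge200$ and $s$ with $s\log p\le t/200$. By Lemma 3 and (1), the matrix $B$ leaves at most
$$p^{(g+1)t+2sn}\le 2^{(1/100+o(1))tn}$$
candidates for the obstruction $(U,Z)$. Fix a graded candidate, and put $t_i=\dim P_iU$ and $z_i=\dim P_iZ$. We claim that
$$t_iz_{1-i}\ge tn/50\quad\text{for some }i\in\{0,1\}. \tag{3}$$

Orthogonality gives $t_i+z_i\le|V_i|$ for both $i$, and the four dimensions sum to $n-s$. Hence $t_i+z_i\ge|V_i|-s\ge 2n/25$. Name the parts so that $t_0\ge t/2$. If $z_1\ge n/25$, then (3) holds with $i=0$. Otherwise $t_1\ge n/25>z_1$, so
$$z_0=\dim Z-z_1\ge t-t_1=t_0\ge t/2,$$
and (3) holds with $i=1$.

For this $i$, take reduced echelon bases $(x_a)_{a\in J}$ of $P_iU$ and $(y_b)_{b\in J'}$ of $P_{1-i}Z$, indexed by their pivot sets $J\subseteq V_i$ and $J'\subseteq V_{1-i}$. The equation $y_b^{\mathsf T}Ax_a=0$ involves only entries of $A[V_{1-i},V_i]$. It involves exactly one entry of $A[J',J]$, namely $A_{ba}$, with coefficient $1$. Once the other entries are revealed, the condition $AU\perp Z$ therefore prescribes all of $A[J',J]$. By (3), it has probability at most $2^{-tn/50}$.

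Sum over the candidates, the at most $n^2$ pairs $(t,s)$, and the at most $2^n$ partitions. The total is at most
$$2^n\,n^2\max_{t\ge200}2^{-(1/100-o(1))tn}=2^{-(1-o(1))n}.$$

### Case 2: $t<200$

Here $s\log p<1$, so $s=0$ and $Z^\perp=U$. Thus $U$ is invariant under $A$ and under $B$.

Let $E=\operatorname{span}(P_0\mathbf 1,P_1\mathbf 1)$. If $U\not\subseteq E$, then some vector of $U$ is nonconstant on a colour class. If $U\subseteq E$, then $U$ contains $P_0\mathbf 1$ or $P_1\mathbf 1$, because it is graded and nonzero. These two vectors are nonconstant when $G$ is good. In either case there are vertices $u\ne v$ such that

- some $w\in U$ has $w_u\ne w_v$, and
- $u$ and $v$ have the same colour, or $U\subseteq E$.

Fix $u\neq v$ and guess their respective colours $a,b$. There are at most $4n^2$ choices.

*Exposure.* Reveal the graph on $[n]\setminus\{u,v\}$, the entry $A_{uv}$, and the integer sum $A_{xu}+A_{xv}$ for each $x\notin\{u,v\}$. This determines the degrees of all vertices other than $u,v$, and hence the set $S=S(u,v,1-a)$. Together with the guess, it also determines a partition $V_0\cup V_1$, which is the true colouring if the guess is right. Define $B$, $E$ and "graded" using this partition.

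Next reveal $A_{xu}$ and $A_{xv}$ for all $x\notin S$. What remains is one independent fair coin for each $x\in S$, deciding whether $x$ is adjacent to $u$ or to $v$. We may assume that $|S|\ge n/10$, since otherwise $G$ is not good.

*Candidates.* The revealed information determines a list of at most $2^{o(n)}$ candidates for $U$.

- If $a\ne b$, list the graded subspaces of $E$. There are at most four.
- If $a=b$, every unrevealed pair joins $V_0$ to $V_1$, so $B$ is known. As in Case 1, we may assume that it is tame. List the $B$-invariant subspaces of dimension less than $200$. By Lemma 3 with $s=0$ and by (1), there are at most $200\,p^{200(g+1)}=2^{o(n)}$ of them.

*One candidate.* Take a listed $U$ that contains a vector $w$ with $w_u\ne w_v$, and fix such a $w$. For $x\in S$, the coordinate $(Aw)_x$ equals a known quantity plus either $w_u$ or $w_v$, according to the coin at $x$. So the restriction of $Aw$ to $S$ is uniform on a set of the form $\prod_{x\in S}\{\alpha_x,\beta_x\}$, with $\alpha_x\ne\beta_x$.

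The restriction of $U$ to $S$ is a subspace of dimension less than $200$. In that subspace, some set of fewer than $200$ coordinates determines all the others. It therefore contains at most $2^{200}$ points of the product set. Hence, conditionally on the revealed information,
$$\Pr[Aw\in U]\le 2^{200-|S|}\le 2^{200-n/10}.$$

Sum over the list, average over the revealed information, and sum over $u,v,a,b$. The total is at most
$$4n^2\cdot2^{o(n)}\cdot2^{200-n/10}=2^{-\Omega(n)}.$$
This proves Proposition 2, and with it Theorem 1. ∎

## 5. Remarks

**Irreducibility.** Step 1 of Section 2 applies to every common invariant subspace of $A$ and $D$. So, on the same event, the pair $(A,D)$ acts irreducibly on $\mathbb F_p^n$ for every prime $p\le Q$, including $p=2$.

**Scope.** The paper [3] also constructs a finite-index sublattice from words containing at most two letters $A$, and uses it to identify almost every graph from caterpillars of diameter at most seven. Those results are separate from its main theorem. We neither use nor reprove them.
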